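\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,latexsym,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SO}{\mathcal{O}}
\newcommand{\ima}{\mathbf{i}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{corollary}[proposition]{Corollary}

\title[The Lefschetz theorem for determinantal loci]
{A short proof of the Lefschetz theorem for determinantal loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

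\begin{abstract}
We give a short proof of the theorem of Mu\~noz and Presas on the
homotopy and homology of the determinantal loci of a morphism $E\to F$
with $E^*\otimes F$ Griffiths $k$-positive. It applies ordinary Morse
theory to the distance from the graph of the morphism, and it does not
require the loci to be smooth.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Andreotti and Frankel \cite{AF} and of Bott
\cite{Bott}, the Lefschetz hyperplane theorem has been understood as an
estimate for the indices of a Morse function. The estimate comes from
curvature, and part of it survives when the curvature is positive only
in some directions.

\begin{definition}\label{def}
A holomorphic vector bundle $H$ on a complex manifold $M$ is
\textup{(}Griffiths\textup{)} $k$-positive if it has a hermitian metric
whose Chern curvature $\Theta$ has the following property. Each $T_xM$
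contains a $k$-dimensional complex subspace $V_x$ such that
$\la\Theta(v,\bar v)s,s\ra>0$ for all non-zero $v\in V_x$ and $s\in H_x$.
\end{definition}

Let $\phi:E\to F$ be a morphism of holomorphic vector bundles on $M$, of
ranks $e$ and $f$. As in \cite{Debarre,MP}, we keep throughout the
convention $e\leq f$. For $0\leq r\leq e$ let $G=\Gr(e-r,E)$ be the
bundle of $(e-r)$-dimensional subspaces of the fibers of $E$. Restricting
$\phi$ to the tautological subbundle gives a morphism $\phi_r$ on $G$,
with zero set
$$
 Z(\phi_r)=\{(x,U)\in G : U\subset\ker\phi_x\}.
$$
Its image in $M$ is the determinantal locus $\{\rank\phi\leq r\}$. Our
aim is to prove the following result.

\begin{theorem}\label{main}
Assume that $M$ is a compact complex manifold and that $E^*\otimes F$ is
$k$-positive. Put $m=k-(e-r)(f-r)$. Then the maps
$$
 \pi_i(Z(\phi_r))\to\pi_i(G),\qquad H_i(Z(\phi_r))\to H_i(G)
$$
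induced by the inclusion are bijective for $i<m$ and surjective for
$i=m$.
\end{theorem}

For smooth $Z(\phi_r)$ this is the theorem of Mu\~noz and Presas
\cite[Theorem 1.5]{MP}. The case $r=0$ of the proof also gives their
result on zero sets \cite[Theorem 1.2]{MP}.

\begin{corollary}\label{zero}
Let $F$ be a $k$-positive bundle of rank $f\geq1$ on a compact complex
$n$-manifold $M$, and let $W$ be the zero set of a holomorphic section.
Then the pair $(M,W)$ is $(k-f)$-connected, and $M-W$ is homotopy
equivalent to a CW-complex of dimension at most $2n-(k-f)-1$.
\end{corollary}

When $M$ is projective and $E^*\otimes F$ is ample, the homological
statement with $k=\dim M$ goes back to Fulton and Lazarsfeld \cite{FL};
see also Debarre \cite{Debarre}. Their method bounds the cohomological
dimension of $G-Z(\phi_r)$ by means of an affine variety and a spectral
sequence, and does not address homotopy groups or $k$-positivity. The
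proof in \cite{MP} does Morse theory with $|\phi_r|^2$ on $G$. It computes
the curvature of the tautological bundle, introduces a notion of
positivity for a pair formed by a bundle and a section, and varies the
metric of $F$ in a Hilbert manifold until $\phi_r$ is injective at the
critical points. Along the way it takes the metric of $E^*\otimes F$ to
be a tensor product, and $\phi$ to be generically injective.

We need none of these steps or assumptions. We replace $G$ by a vector
bundle $Y\to G$, the usual resolution of the variety of homomorphisms of
rank at most $r$. On $Y$ we use the function $|\psi-\phi|^2$, which is
pulled back from the total space of $E^*\otimes F$. The point is that
\emph{the pull-back of a generic function has no critical points where
$\rank\psi<r$}. Thus all indices are computed on the manifold
$\{\rank\psi=r\}$, and the number $(e-r)(f-r)$ enters simply as its
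codimension.

Several ideas are borrowed. Forcing a rank condition at the critical
points by a generic choice is the strategy of \cite{MP}. Choosing a
function whose differential avoids a small set of conormal vectors is
familiar from the stratified Morse theory of Goresky and MacPherson
\cite{GM}. Proposition \ref{conormal} is the matrix case of the emptiness
of generic microlocal fibers, used by Bressler, Finkelberg and Lunts
\cite{BFL} to compute characteristic cycles (see also \cite[\S2]{Ti}). We
prove it directly, and no theorem of those works is used in the proof of
Theorem \ref{main}.

As smoothness is not required, the homotopy groups of the varieties
$G^l_d(C)$ of linear series of degree $d$ and dimension $l$, studied in
\cite{MP} for a generic curve, can be found for every curve.

\begin{corollary}\label{BN}
Let $C$ be a smooth projective curve of genus $g\geq2$. Let
$1\leq d\leq g-1$ and $l\geq0$, and assume that
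$\rho=g-(l+1)(g-d+l)\geq2$. Then $\pi_1(G^l_d(C))\cong\Z^{2g}$, and
$\pi_i(G^l_d(C))\cong\pi_i(BU(l+1))$ for $2\leq i<\rho$.
\end{corollary}

\section{Levi forms and Morse theory}

The three facts in this section are classical (compare
\cite{Gr,Bott,Mi}). We include their proofs for completeness.

The Levi form of a smooth real function $u$ on a complex manifold is
$$
 L_u(v)=\sum_{i,j}\frac{\partial^2u}{\partial z_i\,\partial\bar z_j}\,
 v_i\bar v_j .
$$
We call $u$ \emph{$p$-negative} if at every point $L_u$ is negative
definite on some complex subspace of dimension $p$. This is an open
condition on the $2$-jet of $u$.

\begin{proposition}\label{levi}
Let $H$ be a $k$-positive bundle, with a metric as in Definition
\ref{def}. The function $s\mapsto-1/|s|^2$ is $(k+1)$-negative on the
complement of the zero section in the total space of $H$.
\end{proposition}

\begin{proof}
Fix a non-zero $s\in H_x$. Take coordinates $z$ centered at $x$ and a
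holomorphic frame in which the metric is $h(z)=I+O(|z|^2)$, so that
$\Theta=\bar\partial\partial h$ at $x$ \cite[Chap.~III, Lemma 2.3]{We}.
Write $q$ for the squared norm. For a tangent vector
$(v,w)\in T_xM\oplus H_x$ at $s$ we have
$$
 \partial q(v,w)=\la w,s\ra,\qquad
 L_q(v,w)=|w|^2-\la\Theta(v,\bar v)s,s\ra .
$$
Since $L_{-1/q}=L_q/q^2-2|\partial q|^2/q^3$, it follows that
$$
 L_{-1/q}(v,ts)=-\frac{\la\Theta(v,\bar v)s,s\ra+|t|^2|s|^2}{|s|^4},
 \qquad t\in\C .
$$
This is negative definite on $V_x\oplus\C s$.
\end{proof}

\begin{proposition}\label{index}
If $u$ is $p$-negative and $S$ is a complex submanifold of codimension
$c$, then every critical point of $u|_S$ has index at least $p-c$.
\end{proposition}

\begin{proof}
At a critical point $x$, the form $L_u$ is negative definite on a complex
subspace $W\subset T_xS$ with $\dim_\C W\geq p-c$. The Hessian $Q$ of
$u|_S$ satisfies $Q(v)+Q(\ima v)=4L_u(v)$. Split $W=W^-\oplus P$ over
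$\R$, with $Q$ negative definite on $W^-$ and $Q\geq0$ on $P$. Then
$P\cap\ima P=0$, so $\dim_\R P\leq\dim_\C W$. Hence
$\dim_\R W^-\geq\dim_\C W$.
\end{proof}

Recall that a pair $(Y,Z)$ is $m$-connected if every map
$(D^i,\partial D^i)\to(Y,Z)$ with $0\leq i\leq m$ can be deformed into
$Z$ relative to $\partial D^i$. The inclusion then induces bijections on
$\pi_i$ and $H_i$ for $i<m$, and surjections for $i=m$.

\begin{proposition}\label{morse}
Let $Z$ be a compact analytic subset of a complex manifold $Y$, and let
$\tau:Y\to[0,\infty)$ be a proper continuous function with zero set $Z$.
If $\tau$ is a Morse function on $Y-Z$ with all indices greater than $m$,
then $(Y,Z)$ is $m$-connected.
\end{proposition}

\begin{proof}
Some neighborhood $T$ of $Z$ strongly deformation retracts onto $Z$. For
smooth $Z$ take a tubular neighborhood; in general use that $Z$ is a
subcomplex of a triangulation of $Y$ \cite{Lo}. As $\tau$ is proper,
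there is a regular value $a>0$ with $\{\tau\leq a\}\subset T$. A map
$(D^i,\partial D^i)\to(Y,Z)$ has its image in $\{\tau\leq a'\}$ for some
regular value $a'>a$. Up to homotopy, this set is obtained from
$\{\tau\leq a\}$ by attaching finitely many cells of dimension greater
than $m$ \cite[\S3]{Mi}. So for $i\leq m$ the map can be deformed,
relative to $\partial D^i$, into $T$ and then into $Z$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $X$ be the total space of $E^*\otimes F=\Hom(E,F)$, and put
$$
 Y=\{(x,U,\psi) : (x,U)\in G,\ \psi\in\Hom(E_x,F_x),\ \psi|_U=0\}.
$$
This is a holomorphic vector bundle over $G$. The map $\mu:Y\to X$,
$\mu(x,U,\psi)=\psi$, is proper, and its values have rank at most $r$.

The homomorphisms of rank exactly $b$ form a complex submanifold
$X_b\subset X$ of codimension $(e-b)(f-b)$. Its normal space at $\psi$ is
$\Hom(\ker\psi,\coker\psi)$, and the normal component of a vertical
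vector $\chi\in\Hom(E_x,F_x)$ is the induced map
$\chi':\ker\psi\to\coker\psi$ \cite[Chap.~II, \S2]{ACGH}. The map $\mu$
sends the open set $\mu^{-1}(X_r)$ biholomorphically onto $X_r$, the
inverse being given by $U=\ker\psi$.

We identify complex linear covectors with real ones by taking real parts.
The conormal bundle $N_b\subset T^*X$ of $X_b$ is a submanifold of the
same dimension as $X$. By the trace pairing, its elements over $\psi$ are
the linear maps
$$
 \xi:\coker\psi\to\ker\psi .
$$
Let $\Sigma\subset T^*X$ be the set of those $\xi\in N_b$, $b<r$, which
are not surjective. Because $f-b\geq e-b$, such a map has less than
maximal rank. Sorting by $b$ and by the rank of $\xi$, we see that
\emph{$\Sigma$ is a finite union of submanifolds of dimension less than
$\dim X$}.

\begin{proposition}\label{conormal}
Let $y=(x,U,\psi)\in Y$ with $\rank\psi=b<r$. Any $\xi\in T^*_\psi X$
vanishing on the image of $d\mu_y$ belongs to $\Sigma$.
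\end{proposition}

\begin{proof}
Over $X_b$ the map $\mu$ is the grassmannian bundle of the kernels, so it
has a local section through $y$. Thus the image of $d\mu_y$ contains
$T_\psi X_b$, and $\xi\in N_b$. If $\chi\in\Hom(E_x,F_x)$ vanishes on
$U$, the line $(x,U,\psi+t\chi)$ lies in $Y$, whence $\Tr(\chi'\xi)=0$.
Here $\chi'$ is an arbitrary map $\ker\psi\to\coker\psi$ vanishing on
$U$. Therefore the image of $\xi$ lies in $U$, and
$\dim U=e-r<\dim\ker\psi$.
\end{proof}

We shall use Thom's transversality theorem in the following form
\cite[Chap.~II, \S\S3--4]{GG}. Given a manifold $\Omega$ and finitely
many submanifolds of $T^*\Omega$, not necessarily closed, the functions
$u$ with $du:\Omega\to T^*\Omega$ transverse to all of them are dense in
the Whitney $C^\infty$ topology. In this topology, the functions whose
$2$-jet takes values in a given open set form an open set.

\begin{proof}[Proof of Theorem \ref{main}]
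Fix any $k$-positive metric on $E^*\otimes F$, and define $q:X\to\R$ by
$q(\psi)=|\psi-\phi_x|^2$ for $\psi$ over $x$. It is proper, since $M$ is
compact, and its zero set is the graph $\Gamma$ of $\phi$. Put
$Z=\mu^{-1}(\Gamma)$. The bundle projection $Y\to G$ is a homotopy
equivalence and maps $Z$ homeomorphically onto $Z(\phi_r)$. So it is
enough to prove that $(Y,Z)$ is $m$-connected.

Translation by $\phi$ is a biholomorphism of $X$. Hence $-1/q$ is
$(k+1)$-negative on $X-\Gamma$, by Proposition \ref{levi}. Perturbing it
by Thom's theorem, we get a smooth function $u$ on $X-\Gamma$ such that
\begin{enumerate}
\item $u$ is $(k+1)$-negative and $-2/q<u<-1/(2q)$;
\item $du$ is transverse to $N_r$ and to the submanifolds forming
$\Sigma$.
\end{enumerate}
Transversality to $N_r$ says exactly that the restriction of $u$ to
$X_r-\Gamma$ is a Morse function. The pieces of $\Sigma$ have codimension
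greater than $\dim X$ in $T^*X$, so transversality to them says that $du$
misses $\Sigma$.

Define $\tau=-1/(u\circ\mu)$ on $Y-Z$ and $\tau=0$ on $Z$. By (1),
$$
 \tfrac12\,q\circ\mu\leq\tau\leq2\,q\circ\mu ,
$$
so $\tau$ is continuous and proper, with zero set $Z$. Let $y\in Y-Z$ be
a critical point of $\tau$. Then $du$ vanishes on the image of $d\mu_y$.
As $du$ misses $\Sigma$, Proposition \ref{conormal} forces
$\mu(y)\in X_r$. Near $y$ we may therefore identify $Y$ with $X_r$, and
$\tau$ with $u|_{X_r}$ followed by $t\mapsto-1/t$, which has positive
derivative. Thus $y$ is non-degenerate, and by Proposition \ref{index}
its index is at least
$$
 k+1-(e-r)(f-r)=m+1 .
$$
Proposition \ref{morse} now shows that $(Y,Z)$ is $m$-connected.
\end{proof}

\begin{proof}[Proof of Corollary \ref{zero}]
Take $E=\SO_M$ and $r=0$, so that $Y=G=M$, $Z=W$ and $m=k-f$. The first
assertion has just been proved. The function $1/\tau:M-W\to[0,\infty)$ is
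a proper Morse function with indices at most $2n-(m+1)$, which gives the
second \cite[Theorem 3.5]{Mi}.
\end{proof}

The convention $e\leq f$ was used only to bound the dimension of
$\Sigma$, but it cannot be omitted. For the surjection
$\SO^{3}\to\SO(1)$ on $\PP^2$ and $r=1$ we would have $m=2$, whereas
$Z(\phi_1)\cong\PP^2$ and $G\cong\PP^2\times\PP^2$, so the map on $H_2$
is not surjective.

\section{Application to Brill-Noether loci}

We use the standard determinantal description of $G^l_d(C)$
\cite[Chap.~IV, \S3]{ACGH}. Let $D$ be a sum of $N$ distinct points of
$C$, with $N$ large. A Poincar\'e bundle gives a morphism $\phi:E\to F$
on $\Jac^d(C)$ whose fiber at $L$ is the restriction map
$$
 H^0(L(D))\to H^0(L(D)|_D),
$$
with kernel $H^0(L)$. The bundle $E^*\otimes F$ is $g$-positive by
\cite[Corollary 4.2]{MP}. This fact is needed only for the present
application.

\begin{proof}[Proof of Corollary \ref{BN}]
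The ranks are $e=N+d+1-g\leq f=N$. For $r=e-l-1$ we have
$Z(\phi_r)=G^l_d(C)$ and $m=\rho$. By Theorem \ref{main},
$\pi_i(G^l_d(C))\cong\pi_i(G)$ for $i<\rho$. The space $G$ fibers over a
real $2g$-torus with simply connected fiber $\Gr(l+1,e)$. Hence
$\pi_1(G)\cong\Z^{2g}$, and $\pi_i(G)\cong\pi_i(\Gr(l+1,e))$ for
$i\geq2$. The last group is $\pi_i(BU(l+1))$ when $i\leq2r$, and we may
choose $N$ so that $2r\geq\rho$.
\end{proof}

\end{document}
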